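\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\pa}{\partial}
\newcommand{\adm}{\overline{\chi}_\delta}
\newcommand{\av}[2]{\big\langle #1\big\rangle_{#2}}

\title{A Short Proof of the Kinetic Limit for the Kac Model for Fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colangeli, Pezzotti and Pulvirenti proved that a Kac model with an exclusion constraint converges, for all times, to the homogeneous fermionic Uehling-Uhlenbeck equation. We give a short proof of their theorem, under fewer hypotheses. It rests on one integral inequality for the limiting error and uses no perturbative expansion of the marginals.
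\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Boltzmann equation for a classical gas of hard spheres was derived from the particle dynamics, for short times, by Lanford \cite{Lanford}. Its quantum counterpart goes back to Nordheim \cite{Nordheim} and to Uehling and Uhlenbeck \cite{UU}. For a spatially homogeneous gas of fermions this equation (the U-U equation below) is
\begin{equation}\label{UU}
\pa_t f=\int dv_*\int d\omega\, B(v-v_*;\omega)\big[f'f_*'(1-\alpha f)(1-\alpha f_*)-ff_*(1-\alpha f')(1-\alpha f_*')\big].
\end{equation}
Here $f,f_*,f',f_*'$ are the values of $f(t,\cdot)$ at $v,v_*$ and at the outgoing velocities
\begin{equation}\label{coll}
v'=v-\omega[(v-v_*)\cdot\omega],\qquad v_*'=v_*+\omega[(v-v_*)\cdot\omega],\qquad \omega\in S^2 .
\end{equation}
For partial results on its derivation from the Schr\"odinger equation, see \cite{BCEP,ESY}.

Kac \cite{Kac} proposed studying such limits on a random dynamics of binary collisions. Colangeli, Pezzotti and Pulvirenti \cite{CPP} adapted his model to fermions by dividing the velocity space into cells of side $\delta$ and forbidding double occupancy. They proved that \eqref{UU} emerges when $N\to\infty$ with $N\delta^3=\alpha$. A different model, with exclusion but no cells, was later studied by Carlen and Wennberg \cite{CW}.

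Two features make the limit delicate. The limiting hierarchy evaluates the marginals on sets of measure zero, so it cannot be controlled in $L^1$. On the other hand, the exclusion principle bounds only the means of the marginals over cells, and not their values. The proof in \cite{CPP}, the only one known to us, follows Lanford's strategy. The six operators of the BBGKY hierarchy are estimated in two norms, and the solution is expanded in a series for short times. These series are then composed, with a sequence of cutoffs, to reach any given time, and each resulting term is shown to converge.

Here we take the limit first and estimate afterwards. We measure the error by its mean over products of $k$ cells shrinking to a point outside the diagonals, and call $D_k(t)$ the largest possible upper limit. Exclusion gives $D_k\le2$ at all times, and Fatou's lemma, applied to a single collision, gives
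\[
D_k(t)\le c\,k\int_0^t D_{k+3}(s)\,ds .
\]
These two facts force $D_k\equiv0$. We never need pointwise bounds on the $N$-particle marginals, or any analysis of successive collisions. As a result, the two $L^\infty$ hypotheses made in \cite{CPP} on the initial data can be dropped.

Several ingredients come from earlier work. The cell means, their bound \eqref{pauli} and the covering property in Lemma \ref{geom}(a) are ideas of \cite{CPP}. So is the description of the limit through the Hewitt-Savage theorem, which follows Spohn \cite{Spohn} and uses the maximum principle of Dolbeault \cite{Dolbeault}. The definition of $D_k$ is modelled on the half-relaxed limits of Barles and Perthame \cite{BP}. Lemma \ref{gron} is the usual iteration behind uniqueness for hierarchies, and hierarchies of inequalities for the error appear, for instance, in Lacker's work on diffusions \cite{Lacker}. Apart from the Hewitt-Savage theorem and textbook analysis, everything we use is proved below.

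\section{The model and the scaling limit}

Fix $\alpha\in(0,1)$. For each $N$ define $\delta$ by $N\delta^3=\alpha$, and partition $\R^3$ into cubic cells of side $\delta$. A product of $k$ cells is called a \emph{box} of $\R^{3k}$. We write $\Delta(v)$ for the cell containing $v$, $\Delta(V)$ for the box containing $V=(v_1,\dots,v_k)$, and $\av{g}{Q}$ for the mean of a function $g$ over a cell or box $Q$. For a sequence of boxes $Q^N$, one for each $N$, the notation $Q^N\to V$ means that $\operatorname{dist}(V,Q^N)\to0$.

A configuration $V$ is \emph{admissible} if its components lie in different cells. We put $\adm(V)=1$ in that case and $\adm(V)=0$ otherwise. Given $\omega$, let $V^{i,j}$ be obtained from $V$ by applying \eqref{coll} to the pair $(v_i,v_j)$. The map $V\mapsto V^{i,j}$ is a linear isometric involution. It therefore preserves Lebesgue measure, and it also preserves $|v_i-v_j|$.

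The cross-section $B(u;\omega)\ge0$ is bounded and depends on $u$ only through $|u|$. The $N$-particle density solves the Master equation
\begin{equation}\label{master}
\pa_tW^N(V)=\frac1N\sum_{i<j}\int d\omega\,B(v_i-v_j;\omega)\,\kappa_{i,j}\,\adm(V)\,\adm(V^{i,j})\big[W^N(V^{i,j})-W^N(V)\big].
\end{equation}
We allow both choices
\[
\kappa_{i,j}\equiv1\qquad\text{and}\qquad \kappa_{i,j}=\adm(v_i,v_j,v_i',v_j').
\]
On densities supported on admissible configurations, they give the two versions of the dynamics in \cite[Section 2]{CPP}, defined there by the operators $L_N$ and $(L_N^G)^*$ respectively.

For fixed $N$ the jump rates are bounded, so \eqref{master} is well posed in $L^1$. If $W^N(0)$ is a symmetric probability density supported on admissible configurations, as we always assume, then so is $W^N(t)$. Its $k$-particle marginal is denoted by $f_k^N(t)$.

\section{BBGKY hierarchy and formal asymptotics}

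It is convenient to work with the correlation functions
\[
\rho_k^N=\gamma_kf_k^N,\qquad \gamma_k=N(N-1)\cdots(N-k+1)\,\delta^{3k},
\]
and we note that $\gamma_k\to\alpha^k$ as $N\to\infty$. The mean of $\rho_k^N$ over a box $Q$ is the expected number of ordered $k$-tuples of distinct particles whose velocities form a point of $Q$. An admissible configuration contains at most one such tuple. Hence
\begin{equation}\label{pauli}
\av{\rho_k^N(t)}{Q}\le1\qquad\text{for all $t\ge0$ and all boxes $Q$}.
\end{equation}

For a sequence of functions $g=\{g_m\}$, a point $X\in\R^{3(k+1)}$ and $a,b\in\R^3$, set
\[
Hg(X;a,b)=g_{k+1}(X)-g_{k+2}(X,a)-g_{k+2}(X,b)+g_{k+3}(X,a,b).
\]
Let $H_\delta g(X;a,b)$ be the mean of $Hg(X;\cdot,\cdot)$ over $\Delta(a)\times\Delta(b)$. For $i\le k$ we abbreviate $X'=X^{i,k+1}$ and define
\begin{align*}
S_ig(X,\omega)&=Hg(X';x_i,x_{k+1})-Hg(X;x_i',x_{k+1}'),\\
B_i(X,\omega)&=B(x_i-x_{k+1};\omega),\\
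\theta_i(X,\omega)&=\kappa_{i,k+1}\,\adm(X)\,\adm(X').
\end{align*}
We define $S_i^\delta$ like $S_i$, with $H_\delta$ in place of $H$. The factor $\theta_i\in\{0,1\}$ equals $1$ whenever $(X,x_i',x_{k+1}')$ is admissible.

\begin{prop}\label{hier}
For $N\ge k+3$ we have, in $L^1(\R^{3k})$,
\begin{equation}\label{bbgky}
\pa_t\rho_k^N(V)=\frac1\alpha\sum_{i=1}^k\int dv_*\int d\omega\,\big(\theta_iB_i\,S_i^\delta\rho^N\big)(V,v_*,\omega)+R_k^N(V),
\end{equation}
where
\begin{equation}\label{rem}
|R_k^N(V)|\le\frac{\|B\|_\infty}N\sum_{i<j\le k}\int d\omega\,\big[\rho_k^N(V^{i,j})+\rho_k^N(V)\big].
\end{equation}
\end{prop}

\begin{proof}
Integrate \eqref{master} over $v_{k+1},\dots,v_N$ and multiply by $\gamma_k$. A pair $k<i<j$ contributes zero, because the change of variables $(v_i,v_j)\to(v_i',v_j')$ exchanges gain and loss. The pairs $i<j\le k$ make up $R_k^N$. By symmetry, the pairs $i\le k<j$ can be replaced by $N-k$ copies of $(i,k+1)$. Their prefactor is then $\gamma_k(N-k)/N=\gamma_{k+1}/\alpha$.

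For such a pair write the configuration as $(X,Z)$, with $X=(V,v_*)\in\R^{3(k+1)}$, and let $n(a)$ be the number of components of $Z$ in $\Delta(a)$. If $(X,Z)$ is admissible, then $(X',Z)$ is admissible exactly when $X'$ is admissible and $Z$ avoids the two arrival cells. The same holds with $X$ and $X'$ exchanged. The integrand in \eqref{master} is therefore
\[
\theta_iB_i\Big[W^N(X',Z)\big(1-n(x_i)\big)\big(1-n(x_{k+1})\big)-W^N(X,Z)\big(1-n(x_i')\big)\big(1-n(x_{k+1}')\big)\Big].
\]
When $\theta_i=1$, the two cells in each product are different. For $\Delta(a)\ne\Delta(b)$, the product $n(a)n(b)$ counts pairs of distinct components of $Z$. Expanding and using the symmetry of $W^N$, we then get
\[
\gamma_{k+1}\int dZ\,W^N(X,Z)\big(1-n(a)\big)\big(1-n(b)\big)=H_\delta\rho^N(X;a,b).
\]
Applying this to both terms gives \eqref{bbgky}.
\end{proof}

Formally, the limits $\rho_k=\alpha^kf_k^\infty$ should satisfy
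\begin{equation}\label{limit}
\pa_t\rho_k(V)=\frac1\alpha\sum_{i=1}^k\int dv_*\int d\omega\,\big(B_i\,S_i\rho\big)(V,v_*,\omega).
\end{equation}
For symmetric functions the two terms containing $\rho_{k+3}$ cancel. With $X=(V,v_*)$, equation \eqref{limit} is then the same as the \emph{U-U hierarchy} of \cite{CPP}:
\begin{equation}\label{UUh}
\begin{split}
\pa_tf_k^\infty(V)=\sum_{i=1}^k\int dv_*\int d\omega\,B_i\,\Big\{&f_{k+1}^\infty(X')-\alpha f_{k+2}^\infty(X',v_i)-\alpha f_{k+2}^\infty(X',v_*)\\
&-f_{k+1}^\infty(X)+\alpha f_{k+2}^\infty(X,v_i')+\alpha f_{k+2}^\infty(X,v_*')\Big\}.
\end{split}
\end{equation}

An \emph{$L^\infty$-solution} of \eqref{UUh} is a sequence of Borel functions that satisfies the time-integrated equations at every point and such that, for each $T$, there is $A$ with $|f_k^\infty|\le A^k$ on $[0,T]\times\R^{3k}$ for all $k$. This is the growth condition of \cite[Remark 5.1]{CPP}. Pointwise values are needed because \eqref{UUh} involves $f_{k+2}^\infty$ only on a null set. An $L^\infty$-solution of \eqref{UU} is a solution in $L^\infty(\R^3)$ that is bounded on bounded time intervals.

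\section{The main result}

\subsection{Assumptions}
On the cross-section we assume, as in \cite{CPP}:
\begin{itemize}
\item[$i)$] $B(u;\omega)=0$ for $|u|>M$, for some $M>0$;
\item[$ii)$] $B$ is continuous.
\end{itemize}
In particular $\lambda:=\int du\int d\omega\,B(u;\omega)$ is finite. Let $\A^k$ be the open set of points of $\R^{3k}$ whose $k$ components are pairwise distinct. On the initial data we assume:
\begin{itemize}
\item[\textbf{1.}] $W^N(0)$ is a symmetric probability density supported on admissible configurations;
\item[\textbf{2.}] there are symmetric probability densities $f_k^\infty(0)$, each a marginal of the next, such that $f_k^N(0)\to f_k^\infty(0)$ uniformly on compact subsets of $\A^k$;
\item[\textbf{3.}] each $f_k^\infty(0)$ is continuous on $\R^{3k}$.
\end{itemize}
These are hypotheses 1, 2 and 5 of \cite{CPP}. Hypotheses 3 and 4 of that paper, namely $f_k^N(0)\le z_1^k$ and $f_k^\infty(0)\le z_2\alpha^{-k}$, are not required here.

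\subsection{Statement of the result}
The next two statements contain Theorems 4.1 and 4.2 of \cite{CPP}.

\begin{teo}\label{main}
Under the above assumptions, the hierarchy \eqref{UUh} has a unique $L^\infty$-solution $\{f_k^\infty(t)\}_k$ with initial datum $\{f_k^\infty(0)\}_k$. For all $k\ge1$ and $t\ge0$,
\[
f_k^N(t)\to f_k^\infty(t)\quad\text{in }L^1_{loc}(\R^{3k}),\qquad\text{as }N\to\infty,\ N\delta^3=\alpha .
\]
\end{teo}

The Hewitt-Savage theorem \cite{HS} states that a consistent family of symmetric probability measures on the spaces $(\R^3)^k$, $k\geq1$, has the form $\int d\nu(\mu)\,\mu^{\otimes k}$, for a unique probability measure $\nu$ on the space of Borel probability measures on $\R^3$. Let $\nu$ be the measure associated with $\{f_k^\infty(0)\}_k$.

\begin{teo}\label{mixture}
Under the same assumptions, $\nu$ is concentrated on the set $\mathcal P_\alpha$ of probability measures with a density $f_0\le1/\alpha$. For each such $f_0$, equation \eqref{UU} has a unique global $L^\infty$-solution $f(t)$, and
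\[
f_k^\infty(t)=\int d\nu(f_0)\,f(t)^{\otimes k}.
\]
In particular, if $f_k^\infty(0)=f_0^{\otimes k}$ for all $k$, then $f_k^N(t)\to f(t)^{\otimes k}$ in $L^1_{loc}(\R^{3k})$ for all $t\geq0$.
\end{teo}

Section \ref{sec:lim} constructs the limit and proves its uniqueness. Section \ref{sec:conv} proves the convergence.

\section{Global in time estimates}\label{sec:lim}

\subsection{A Gronwall lemma}

\begin{lem}\label{gron}
Let $d_k:[0,T]\to[0,\infty)$, $k\geq1$, be measurable. Suppose that, for some constants $A,c>0$,
\[
d_k(t)\le A^k,\qquad d_k(t)\le c\,k\int_0^td_{k+3}(s)\,ds\qquad\text{for all $k$ and $t$}.
\]
Then every $d_k$ vanishes identically.
\end{lem}

\begin{proof}
Suppose that all the $d_k$ vanish on $[0,t_0]$, which is true for $t_0=0$. Iterating $n$ times and using $k+3j\le3(k+j)$, we find
\[
d_k(t_0+\tau)\le A^{k+3n}\frac{(c\tau)^n}{n!}\prod_{j=0}^{n-1}(k+3j)\le A^k(3cA^3\tau)^n\binom{k+n-1}{n}\le(2A)^k(6cA^3\tau)^n .
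\]
Letting $n\to\infty$ shows that all the $d_k$ vanish for a further time $1/(12cA^3)$. This step does not depend on $t_0$, so finitely many steps cover $[0,T]$.
\end{proof}

Uniqueness for \eqref{UUh} follows at once. If $\{g_k\}$ is the difference of two $L^\infty$-solutions with the same datum, then $d_k(t)=\max_{m\le k}\sup_{s\le t}\sup_V|g_m(s,V)|$ satisfies the hypotheses of the lemma with $c=6\lambda$.

\subsection{The limiting solution}\label{sec:exist}

\emph{The initial datum.} Put $\rho_k(0)=\alpha^kf_k^\infty(0)$. By hypotheses \textbf{2} and \textbf{3},
\begin{equation}\label{init}
\av{|\rho_k^N(0)-\rho_k(0,V)|}{Q^N}\to0\qquad\text{whenever }Q^N\to V\in\A^k .
\end{equation}
With \eqref{pauli} this gives $\rho_k(0)\le1$ on $\A^k$, and hence everywhere by continuity. For a dyadic cube $E\subset\R^3$ we deduce that $\int d\nu\,\mu(E)^k\le(|E|/\alpha)^k$ for all $k$, so that $\mu(E)\le|E|/\alpha$ for $\nu$-a.e.\ $\mu$. There are countably many dyadic cubes, and therefore $\nu(\mathcal P_\alpha)=1$.

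We next choose the densities so that the Hewitt-Savage formula holds at every point. For $\mu\in\mathcal P_\alpha$ let $F^r(\mu,v)=\alpha r^{-3}\mu(v+[0,r]^3)\in[0,1]$. The integral $\int d\nu\,F^r(\mu,v)F^{s}(\mu,v)$ is a local mean of the continuous function $\rho_2(0)$. It tends to $\rho_2(0,v,v)$ as $r,s\to0$, locally uniformly in $v$. Expanding the square, we see that we can pick $r_n\downarrow0$ with
\[
\|F^{r_{n+1}}(\cdot,v)-F^{r_n}(\cdot,v)\|_{L^2(\nu)}\le2^{-n}\qquad\text{for }|v|\le n .
\]
Let $F_0=\limsup_nF^{r_n}$, a Borel function of $(\mu,v)$. For each $\mu$, the function $F_0(\mu,\cdot)/\alpha$ is a density of $\mu$, by Lebesgue's differentiation theorem. For each $v$, the upper limit is $\nu$-a.e.\ a limit. Dominated convergence and the continuity of $\rho_k(0)$ thus give
\[
\rho_k(0,V)=\int d\nu(\mu)\prod_{l=1}^kF_0(\mu,v_l)\qquad\text{for every }V\in\R^{3k}.
\]

\emph{The U-U equation.} In terms of $F=\alpha f$, equation \eqref{UU} reads
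\begin{equation}\label{UUF}
\pa_tF=\frac1\alpha\int dv_*\int d\omega\,B\,\big[F'F_*'(1-F)(1-F_*)-FF_*(1-F')(1-F_*')\big].
\end{equation}
On the right-hand side, replace each of $F,F_*,F',F_*'$ by its projection onto $[0,1]$. Since $\lambda<\infty$, the resulting map is globally Lipschitz on the Banach space of bounded Borel functions of $(\mu,v)$ with the supremum norm. The modified equation therefore has a global $C^1$ solution $F(t,\mu,v)$ with datum $F_0$. At each fixed $(\mu,v)$ we have $\pa_tF\ge0$ when $F\le0$, and $\pa_tF\le0$ when $F\ge1$. Hence $0\le F\le1$ at all times, and $F$ solves \eqref{UUF}.

Because collisions preserve Lebesgue measure, the right-hand side of \eqref{UU} is well defined and locally Lipschitz on $L^\infty(\R^3)$. So $f(t)=F(t,\mu,\cdot)/\alpha$ is the only $L^\infty$-solution whose datum is the density of $\mu$.

\emph{The hierarchy.} Define the symmetric functions
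\[
\rho_k(t,V)=\int d\nu(\mu)\prod_{l=1}^kF(t,\mu,v_l),\qquad f_k^\infty(t)=\alpha^{-k}\rho_k(t).
\]
Then
\[
H\rho(X;a,b)=\int d\nu\,\big(1-F(a)\big)\big(1-F(b)\big)\prod_{l=1}^{k+1}F(x_l).
\]
By the Leibniz rule and \eqref{UUF}, the sequence $\rho$ solves \eqref{limit} at every point. Moreover,
\begin{equation}\label{rhobound}
0\le\rho_k\le1,\qquad|S_i\rho|\le1 .
\end{equation}
Thus $\{f_k^\infty\}$ is an $L^\infty$-solution of \eqref{UUh} with the prescribed datum. This proves everything in Theorems \ref{main} and \ref{mixture} except the convergence.

\section{Convergence}\label{sec:conv}

\subsection{Two properties of a collision}

\begin{lem}\label{geom}
Fix $\omega\in S^2$.
\begin{itemize}
\item[(a)] In any dimension $3k$, the image of a box under $V\mapsto V^{i,j}$ meets at most $n_0=10^6$ boxes.
\item[(b)] Let $V\in\A^k$ and $i\le k$, and let $(v_i',v_*')$ be the outgoing velocities of $(v_i,v_*)$. Then $(V,v_*,v_i',v_*')\in\A^{k+3}$ for a.e.\ $v_*$.
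\end{itemize}
\end{lem}

\begin{proof}
(a) Only two components move, so we may take $k=2$. The image has diameter $\sqrt6\,\delta$. The boxes that meet it therefore lie in a ball of radius $2\sqrt6\,\delta$, hence in a cube of side $10\delta$. Now compare volumes.

(b) Write $v_*=v_i+r\omega+p$, with $r\in\R$ and $p\perp\omega$. Then $v_i'=v_i+r\omega$ and $v_*'=v_i+p$. Any coincidence between two of the $k+3$ points fixes $r$ or $p$, and so confines $v_*$ to a null set.
\end{proof}

\subsection{The limiting error}

Define
\[
D_k(t)=\sup\ \limsup_{N\to\infty}\ \av{|\rho_m^N(s)-\rho_m(s,V)|}{Q^N},
\]
where the supremum is over $m\le k$, $s\le t$, $V\in\A^m$ and all sequences of boxes $Q^N\to V$. Inside the mean, $\rho_m(s,V)$ is a constant. The quantity $D_k(t)$ is nondecreasing in $k$ and in $t$, and in particular it is measurable in $t$. By \eqref{pauli} and \eqref{rhobound}, $D_k(t)\le2$.

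\begin{prop}\label{key}
There is a constant $c$, depending only on $B$ and $\alpha$, such that for all $k$ and $t$
\[
D_k(t)\le c\,k\int_0^tD_{k+3}(s)\,ds .
\]
\end{prop}

\begin{proof}
The right-hand side is nondecreasing in $k$ and $t$. It is therefore enough to fix $Q^N\to V\in\A^k$ and to bound the upper limit of
\[
e^N(t):=\av{|\rho_k^N(t)-\rho_k(t,V)|}{Q^N}.
\]

\emph{Step 1: subtracting the two equations.} Rewrite the integral over the new velocity in \eqref{bbgky} by means of the identity $\int dv_*\,h(v_*)=\int dv_*\,\av{h}{\Delta(v_*)}$. Subtract \eqref{limit} evaluated at $V$, integrate in time, and take the mean of the modulus over $Q^N$. This gives
\begin{equation}\label{diff}
e^N(t)\le e^N(0)+\int_0^tds\,\av{|R_k^N(s)|}{Q^N}+\frac1\alpha\sum_{i=1}^k\int_0^tds\int dv_*\int d\omega\;I_i^N(s,v_*,\omega).
\end{equation}
Here
\[
I_i^N=\E\,\Big|\big(\theta_iB_i\,S_i^\delta\rho^N(s)\big)(Y,\omega)-\big(B_i\,S_i\rho(s)\big)(X,\omega)\Big|,
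\]
where $X=(V,v_*)$ and $Y$ is a random point, uniform in the box $Q^N\times\Delta(v_*)$.

By \eqref{init}, $e^N(0)\to0$. By \eqref{rem}, \eqref{pauli} and Lemma \ref{geom}(a), the second term in \eqref{diff} is at most $2\pi(n_0+1)\|B\|_\infty k^2t/N$, which also tends to zero.

\emph{Step 2: the collision term as an expectation.} Fix $i,s,v_*,\omega$. Given $Y$, let $a,b,\tilde a,\tilde b$ be independent and uniform in the cells of $y_i,y_{k+1},y_i',y_{k+1}'$ respectively. By definition, $S_i^\delta\rho^N(Y,\omega)$ is the conditional expectation, given $Y$, of a signed sum of eight terms $\rho_m^N(\Xi)$. In these terms $m\le k+3$, and $\Xi\in\R^{3m}$ runs through
\[
Y',\quad(Y',a),\quad(Y',b),\quad(Y',a,b),\quad Y,\quad(Y,\tilde a),\quad(Y,\tilde b),\quad(Y,\tilde a,\tilde b).
\]
Likewise, $S_i\rho(X,\omega)$ is the same signed sum of the values $\rho_m(\xi)$, where $\xi$ is obtained from $\Xi$ by replacing $Y,a,b,\tilde a,\tilde b$ with $X,v_i,v_*,v_i',v_*'$. As $N\to\infty$, each $\Xi$ tends to the corresponding $\xi$, uniformly over its possible values.

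Each $\Xi$ has a density bounded by $\delta^{-3m}$. Indeed, $Y$ and $Y'$ have densities bounded by $\delta^{-3(k+1)}$, and each further component has conditional density bounded by $\delta^{-3}$. Also, the box containing $Y$ is fixed, so the box containing $\Xi$ is determined by the box containing $Y'$. By Lemma \ref{geom}(a), $\Xi$ can therefore visit at most $n_0$ boxes. Consequently, for every function $h\ge0$,
\begin{equation}\label{cover}
\E\,h(\Xi)\le n_0\max_P\av{h}{P},
\end{equation}
where $P$ runs over these boxes.

\emph{Step 3: passing to the limit.} By \eqref{cover}, \eqref{pauli} and \eqref{rhobound}, we have $I_i^N\le(8n_0+1)\|B\|_\infty$. By assumption $i)$, $I_i^N$ vanishes for $|v_*-v_i|>M+1$ as soon as $N$ exceeds a threshold independent of $s,v_*,\omega$. The functions $I_i^N$ are thus dominated by a fixed integrable function.

By Lemma \ref{geom}(b), for a.e.\ $(v_*,\omega)$ the point $(V,v_*,v_i',v_*')$ lies in $\A^{k+3}$. Fix such a pair. Then each of the eight points $\xi$ lies in the corresponding $\A^m$. For large $N$, the configuration $(Y,y_i',y_{k+1}')$ is admissible for every value of $Y$, so that $\theta_i(Y,\omega)=1$. Using $|S_i\rho|\le1$, we obtain
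\[
I_i^N\le\E\,\big|B_i(Y,\omega)-B_i(X,\omega)\big|+\|B\|_\infty\sum_{\Xi}\E\,\big|\rho_m^N(s,\Xi)-\rho_m(s,\xi)\big| .
\]
The first term tends to zero because $B$ is continuous. To each of the other eight we apply \eqref{cover}, with $h=|\rho_m^N(s)-\rho_m(s,\xi)|$. The maximizing boxes $P^N$ satisfy $P^N\to\xi\in\A^m$, so the definition of $D_{k+3}$ gives
\[
\limsup_{N\to\infty}I_i^N\le8n_0\|B\|_\infty\,D_{k+3}(s).
\]
The reverse Fatou lemma in \eqref{diff} now yields the claim, with $c$ equal to $8n_0\|B\|_\infty/\alpha$ times the measure of $\{|u|\le M+1\}\times S^2$.
\end{proof}

\subsection{End of the proof of Theorems \ref{main} and \ref{mixture}}

Proposition \ref{key} and Lemma \ref{gron}, with $A=2$, give $D_k(t)=0$ for all $k$ and $t$.

Let $K\subset\R^{3k}$ be compact. Let $K'$ be a compact set containing, for all $N$, every box that meets $K$. Then
\[
\int_K|\rho_k^N(t)-\rho_k(t)|\le\int_{K'}dV\,\Big[\av{|\rho_k^N(t)-\rho_k(t,V)|}{\Delta(V)}+\av{|\rho_k(t,V)-\rho_k(t)|}{\Delta(V)}\Big].
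\]
The bracket is at most $3$. Its first term tends to zero for every $V\in\A^k$, since $D_k(t)=0$. Its second term tends to zero at every Lebesgue point of $\rho_k(t)$. By dominated convergence, $\rho_k^N(t)\to\rho_k(t)$ in $L^1(K)$. Dividing by $\gamma_k\to\alpha^k$, we conclude that $f_k^N(t)\to f_k^\infty(t)$ in $L^1(K)$. \qed

\begin{rem}
The convergence is uniform on bounded time intervals. Indeed, at most $kN$ pairs in \eqref{master} contribute to the $k$-particle marginal, so $\|\pa_tf_k^N\|_{L^1}\le8\pi k\|B\|_\infty$. The maps $t\mapsto f_k^N(t)\in L^1(K)$ are therefore equicontinuous.
\end{rem}

\end{document}
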